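\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\bi}{\mathbf i}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\bone}{\mathbf 1}
\newcommand{\Par}{\mathsf P}
\newcommand{\reg}{\mathrm R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\MaxCut}{\mathsf{MaxCut}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\title{The sharp Gaussian approximation for optimization on sparse random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

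\begin{document}

\begin{abstract}
Optimization problems on sparse random hypergraphs of degree $d$ are known to have the same value as a Gaussian spin glass, up to an error $o(\sqrt d)$. We prove that the error is $O(1)$, on both \ER and random regular hypergraphs, and that this order is optimal in both ensembles. This determines Max $q$-cut and minimum bisection up to a bounded term. For Max XORSAT we show that the error tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about optimization on sparse random graphs was first predicted by the theory of spin glasses. The central prediction, the M\'ezard--Parisi formula, has recently been proved for large classes of models \cite{OAI,Pan26}. It expresses the answer, separately for each degree $d$, as a variational problem over hierarchies of distributions. For large $d$ there is a much simpler description: the sparse problem behaves like a fully connected Gaussian spin glass. This paper determines how accurate that description is.

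The prototype is the maximum cut. Let $G_n$ be an \ER graph $G(n,d/n)$ or a uniform $d$-regular graph. Dembo, Montanari and Sen \cite{DMS} proved that $\MaxCut(G_n)/n=d/4+\Par_*\sqrt{d/4}+o(\sqrt d)$, where $\Par_*$ is the ground state energy of the Sherrington--Kirkpatrick model. Sen \cite{Sen} extended the comparison to general objectives on both kinds of hypergraph. Panchenko \cite{PanSat} treated $K$-SAT, and Jones, Marwaha, Sandhu and Shi \cite{JMSS} treated general constraint satisfaction problems. The standard argument smooths the maximum at inverse temperature $\beta$ and expands to third order. Its error is of order $\beta^2+\sqrt d/\beta$, which is $d^{1/3}$ at best. Here is a special case of our results.

\begin{lemma*}
In both ensembles, with high probability as $n\to\infty$,
\[
\frac{\MaxCut(G_n)}{n}=\frac d4+\Par_*\sqrt{\frac d4}+O(1).
\]
\end{lemma*}

\noindent
We say that $U_n=O(r(d))$ with high probability if there is a constant $C$, independent of $d$, such that $\Pb[|U_n|\le Cr(d)]\to1$ as $n\to\infty$ for each fixed $d$.

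We work in the framework of \cite{Sen}. Fix $p\ge2$, an alphabet $\X$ with $q\ge 2$ letters, a symmetric function $f:\X^p\to\R$, and nonempty sets $A_n\subset\X^n$. For $\bi\in[n]^p$ put $\sigma_\bi=(\sigma_{i_1},\dots,\sigma_{i_p})$, and let $\sum^{\ne}$ denote a sum over tuples with distinct entries. Let $\{A_\bi\}$ be a symmetric array of random variables, independent apart from the symmetry, such that
\[
|A_\bi|\le B_U,\qquad \E A_\bi=\frac{d\,\kappa_1(\bi)}{n^{p-1}},\qquad \E A_\bi^2=\frac{d\,\kappa_2(\bi)}{n^{p-1}}
\]
for bounded kernels $\kappa_1,\kappa_2$. Let $\{J_\bi\}$ be a symmetric array of $\mathcal N(0,\kappa_2(\bi))$ variables, also independent apart from the symmetry. The optimization problem and its Gaussian counterpart are
\[
V_n=\frac1n\max_{\sigma\in A_n}\sum\nolimits^{\ne}A_\bi f(\sigma_\bi),\qquad
\G_n=\frac1n\E\max_{\sigma\in A_n}\sum\nolimits^{\ne}\Big[\frac{d\,\kappa_1(\bi)}{n^{p-1}}+\frac{\sqrt d\,J_\bi}{n^{(p-1)/2}}\Big]f(\sigma_\bi).
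\]
The main theorem of \cite{Sen} states that $V_n=\G_n+o(\sqrt d)$, with $\G_n$ written there as $\E\max_\alpha(\alpha d+T_n^\alpha\sqrt d)$.

\begin{thm}\label{thm:er}
For all $n$ and $d$,
\[
|\E V_n-\G_n|\le C\,p!\,B_U\|f\|_\infty\log q+C_1\,d\,n^{-(p-1)/2},
\]
where $C$ is universal and $C_1$ depends only on $p,q,\|f\|_\infty,\|\kappa_1\|_\infty$. Moreover, $V_n=\G_n+O(1)$ with high probability.
\end{thm}

In the \ER hypergraph, each $p$-set is a hyperedge with probability $d(p-1)!/n^{p-1}$, and $A_\bi=1/(p-1)!$ on hyperedges. Then $\kappa_1=1$, $\kappa_2=1/(p-1)!$, and $V_n=\frac pn\max_\sigma\sum_{e}f(\sigma_e)$, where $e$ ranges over the hyperedges. Let $V_n^\reg$ be the same expression for a random $d$-regular $p$-uniform hypergraph, where $p\mid nd$.

Fixing the degrees removes the one-body part of the disorder. For a probability vector $m$ on $\X$, let $\Psi(m)$ be the mean of $f$ under $m^{\otimes p}$, and let $f_m(a)$ be the mean of $f(a,\cdot)$ under $m^{\otimes(p-1)}$. Put
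\[
\bar f_m(a_1,\dots,a_p)=f(a_1,\dots,a_p)-\sum_{k=1}^pf_m(a_k)+(p-1)\Psi(m).
\]
Let $m(\sigma)$ be the empirical distribution of the spins, let $\{g_\bi:\bi\in[n]^p\}$ be i.i.d.\ standard Gaussian variables, and define
\[
\G_n^\reg=\E\max_{\sigma\in A_n}\Big[d\,\Psi(m(\sigma))+\frac{\sqrt{pd}}{n^{(p+1)/2}}\sum_{\bi}g_\bi\,\bar f_{m(\sigma)}(\sigma_\bi)\Big].
\]
Up to $o(1)$ as $n\to\infty$, this is the Gaussian value which \cite{Sen} compares with $V_n^\reg$, again with error $o(\sqrt d)$.

\begin{thm}\label{thm:reg}
In the configuration model, for all $n$ and $d$,
\[
|\E V_n^\reg-\G_n^\reg|\le C_p\|f\|_\infty\log q,
\]
where $C_p$ depends only on $p$. For the uniform $d$-regular hypergraph, $V_n^\reg=\G_n^\reg+O(1)$ with high probability.
\end{thm}

Neither error term can be improved. Let $\varphi$ be the standard normal density.

\begin{propo}\label{prop:sharp}
For $p=2$ and $q=3$ there are $f$ and $A_n$, independent of $d$, with the following property. On \ER and regular graphs respectively, $V_n-\G_n$ and $V_n^\reg-\G_n^\reg$ converge in probability as $n\to\infty$. As $d\to\infty$, their limits tend to $\frac29\varphi(1)$ and $\frac2{27}\varphi(1)$.
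\end{propo}

For unconstrained problems the Gaussian value simplifies, and the two ensembles agree to the same precision. The next result sharpens the conclusion obtained in \cite{Sen} under condition (C2) there.

\begin{propo}\label{prop:equiv}
Let $A_n=\X^n$. Suppose that $\Psi(m)\le\Psi(m^*)-c|m-m^*|^2$ for all $m$, where $c>0$ and $m^*$ is a probability vector with positive entries. Put $\Sigma_n=\{\sigma:|m(\sigma)-m^*|\le n^{-1/3}\}$ and
\[
\gamma_n=\sqrt p\,n^{-(p+1)/2}\,\E\max_{\sigma\in\Sigma_n}\sum\nolimits^{\ne}g_\bi f(\sigma_\bi).
\]
Then the \ER value $V_n$ and the regular value $V_n^\reg$ both equal $d\,\Psi(m^*)+\sqrt d\,\gamma_n+O(1)$ with high probability.
\end{propo}

Theorem \ref{thm:er} comes from a general inequality. For a finite set $T$ and $y\in\R^T$, write $\max y=\max_ty_t$ and $\|y\|=\max_t|y_t|$.

\begin{thm}\label{thm:gen}
Let $X=\sum_iY_i$ be a finite sum of independent centered random vectors in $\R^T$ with $\|Y_i\|\le B$. Let $Z$ be a centered Gaussian vector with the same covariance as $X$. There is a universal constant $C$ such that, for every $w\in\R^T$,
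\[
\big|\E\max(w+X)-\E\max(w+Z)\big|\le CB\log|T|.
\]
\end{thm}

The covariance is arbitrary and does not enter the bound. In particular, the theorem also applies when each hyperedge carries its own random predicate. In the proof, the third-order error of a Gaussian interpolation is bounded by a Fisher information. We never estimate this information. Instead we interpolate a modified free energy, whose Hessian contains the same information with a sign of our choosing, and this extra term absorbs the error.

\begin{remark}
Earlier comparisons of expected maxima over general index sets include \cite{Cha,Sha}. The closest work concerns the central limit theorem over rectangles, by Gao and Zhang \cite{GZ}, Aronow and Lopatto \cite{AL}, and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK}. For arbitrary covariance, \cite{CCKK} obtains the optimal rate up to a logarithmic factor. These bounds on the Kolmogorov distance are vacuous in our regime, where $\log|T|$ is of order $n$.

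Our Lemma \ref{lem:gauss}(a) rests on the same mechanism as the convex cell bound of \cite{GZ}. The smooth estimates in \cite{GZ,CCKK} may well be adaptable to Theorem \ref{thm:er} with a logarithmic loss, which comes from an integral over the interpolation time. Our argument avoids that loss and also handles the dependent edges of Theorem \ref{thm:reg}.

Formula \eqref{eq:var} is an instance of the variational form of Pr\'ekopa's theorem \cite{BBN,Cor}. Equation \eqref{eq:fix} resembles the Blahut--Arimoto equation of rate-distortion theory; see \cite{Liu} for other uses of that theory in the study of expected maxima. The switching in Section \ref{sec:reg} is an approximate Stein coupling in the sense of \cite{CR}.
\end{remark}

Section \ref{sec:ex} states the applications and Section \ref{sec:expf} proves them. Theorems \ref{thm:er} and \ref{thm:gen} are proved in Section \ref{sec:er}, Theorem \ref{thm:reg} in Section \ref{sec:reg}, and the two propositions in Section \ref{sec:props}. Constants $c,C$ may change between occurrences and never depend on $n$ or $d$. In Section \ref{sec:er} they are universal, except in the proof of Theorem \ref{thm:er}. We write $L(x)=\log\sum_te^{x_t}$, and we often use the standard bounds
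\begin{equation}\label{eq:basic}
\max x\le L(x)\le\max x+\log|T|,\qquad \E\|Z\|^2\le C\log(2|T|)\max_t\Var Z_t,
\end{equation}
where $Z$ is any centered Gaussian vector \cite{BLM}.

\section{Examples}\label{sec:ex}

\subsection{Max XORSAT on \ER hypergraphs}
Attach to each hyperedge of the \ER hypergraph a linear equation modulo $2$ in its $p$ variables, with an independent uniform right side. Let $\mathcal S(n,p,d)$ be the largest number of equations that can be satisfied together. Let
\[
\Par_p=\lim_{n\to\infty}n^{-(p+1)/2}\,\E\max_{\sigma\in\{\pm1\}^n}\sum_\bi g_\bi\,\sigma_{i_1}\cdots\sigma_{i_p}.
\]
This limit exists by the Parisi formula \cite{Tal,PanMixed}, and $\Par_*=\Par_2/\sqrt2$. The following expansion was proved in \cite{Sen} with error $o(\sqrt d)$, and Theorem \ref{thm:er} gives it with error $O(1)$. Using the symmetry of the signs, we show that there is no constant term at all.

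\begin{lemma}\label{lem:xor}
For $d$ sufficiently large, with high probability,
\[
\frac{\mathcal S(n,p,d)}n=\frac d{2p}+\frac{\Par_p}2\sqrt{\frac dp}+O\big(d^{-1/6}(\log d)^{1/3}\big).
\]
\end{lemma}

\subsection{Max $q$-cut and minimum bisection}
Let $\MaxCut(G,q)$ be the largest number of edges joining different parts of a partition of the vertices into $q$ parts. Let $\mathsf{mcut}(G)$ be the size of a minimum bisection. Take $\Sigma_n$ as in Proposition \ref{prop:equiv} with $m^*$ uniform, and put
\[
\mathsf Q_q=\lim_{n\to\infty}n^{-3/2}\,\E\max_{\sigma\in\Sigma_n}\sum_{i,j}g_{ij}\bone(\sigma_i=\sigma_j).
\]
This is the ground state energy of the balanced Potts spin glass. Its existence follows from Panchenko's formula for the free energy with prescribed colour frequencies \cite{PanPotts}.

\begin{lemma}\label{lem:cut}
Let $G_n$ be $G(n,d/n)$ or a uniform $d$-regular graph. With high probability (and $n$ even in the second formula),
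\[
\frac{\MaxCut(G_n,q)}n=\frac d2\Big(1-\frac1q\Big)+\mathsf Q_q\sqrt{\frac d2}+O(1),\qquad
\frac{\mathsf{mcut}(G_n)}n=\frac d4-\Par_*\sqrt{\frac d4}+O(1).
\]
Also $\mathsf Q_2=\Par_*/\sqrt2$, which gives the lemma in the Introduction.
\end{lemma}

\subsection{Open questions}
Proposition \ref{prop:sharp} shows that the general theorems are optimal, but individual problems can have smaller errors. We do not determine whether Max-Cut has a constant term. We also do not expect the exponent in Lemma \ref{lem:xor} to be sharp: the large-connectivity expansions in physics suggest an error of order $d^{-1/2}$ for $p=2$ (see \cite{PT}, and \cite{DNR} for recent work).

\section{Proofs of Examples}\label{sec:expf}

\textit{Proof of Lemma \ref{lem:xor}:}
In terms of spins, $2\mathcal S(n,p,d)$ is the number of equations plus $\max X$, where
\[
X_\sigma=\sum_e\epsilon_e\prod_{i\in e}\sigma_i .
\]
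Here $e$ ranges over all $p$-sets, and the $\epsilon_e\in\{0,\pm1\}$ are independent and symmetric, with variance $d(p-1)!/n^{p-1}$. By the Efron--Stein inequality it is enough to estimate $\E\max X$. Let
\[
Z_\sigma=\sqrt{d/p}\;n^{-(p-1)/2}\sum_\bi g_\bi\,\sigma_{i_1}\cdots\sigma_{i_p}.
\]
Deleting the terms with repeated indices produces a Gaussian vector with the covariance of $X$. By \eqref{eq:basic}, the deleted part has expected norm $o(n)$.

Put $F_X(\tau)=\frac\tau n\E L(X/\tau)$ for $\tau>0$ and $F_X(0)=\frac1n\E\max X$, and define $F_Z$ likewise. Both functions are convex and nondecreasing, so $2F_X(\tau)-F_X(2\tau)\le F_X(0)\le F_X(\tau)$. For $\tau$ larger than a constant, the symmetric case of Lemma \ref{lem:free} below gives $|F_X(\tau)-F_Z(\tau)|\le C/\tau+o(1)$. Hence
\begin{equation}\label{eq:xor}
|F_X(0)-F_Z(0)|\le F_Z(2\tau)-F_Z(0)+C/\tau+o(1).
\end{equation}

We bound the right side through the entropy. Given $Z$, draw $\sigma^1,\sigma^2$ independently from the Gibbs measure proportional to $e^{Z_\sigma/\tau}$, and let $R=\langle\sigma^1,\sigma^2\rangle/n$. Gaussian integration by parts and \eqref{eq:basic} give
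\[
\frac{nd}{p\tau}\,\E[1-R^p]=\E Z_{\sigma^1}\le Cn\sqrt d .
\]
Therefore $k=n(1-|R|)/2$ satisfies $\E k/n\le\eta:=C\tau/\sqrt d$. Given $\sigma^1$, the configuration $\sigma^2$ is specified by a sign, the integer $k$, and a $k$-subset of $[n]$. Let $H$ denote Shannon entropy and $h$ the binary entropy function. If $\eta\le1/2$, concavity of $h$ gives
\[
H(\sigma^2\mid Z)=H(\sigma^2\mid Z,\sigma^1)\le H(\sigma^2\mid\sigma^1)\le\log(2n+2)+nh(\eta).
\]
Since $nF_Z(\tau)=\E Z_{\sigma^2}+\tau H(\sigma^2\mid Z)$, we obtain $F_Z(\tau)-F_Z(0)\le\tau h(\eta)+o(1)$. Use this at temperature $2\tau$ in \eqref{eq:xor}, with $\tau=d^{1/6}(\log d)^{-1/3}$. The right side of \eqref{eq:xor} is then at most $Cd^{-1/6}(\log d)^{1/3}+o(1)$. Finally, $F_Z(0)\to\Par_p\sqrt{d/p}$. \qed

\medskip
\textit{Proof of Lemma \ref{lem:cut}:}
For $f(a,b)=\bone(a\ne b)$ the optimal value is $2\MaxCut(G_n,q)/n$. With $m^*$ uniform, $\Psi(m)=1-1/q-|m-m^*|^2$, so Proposition \ref{prop:equiv} applies. Writing $f=1-\bone(a=b)$ and replacing $g$ by $-g$ shows that $\gamma_n\to\sqrt2\,\mathsf Q_q$.

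For bisection, take $\X=\{\pm1\}$, $A_n=\{\sum_i\sigma_i=0\}$ and $f(a,b)=(ab-1)/2$. The optimal value is $-2\,\mathsf{mcut}(G_n)/n$. On $A_n$ we have $\Psi=-1/2$ and $\bar f_m(a,b)=ab/2$. Thus both $\G_n$ and $\G_n^\reg$ equal
\[
-\frac d2+\sqrt{\frac d2}\;n^{-3/2}\,\E\max_{\sigma\in A_n}\sum_{i,j}g_{ij}\sigma_i\sigma_j+o(1).
\]
The balance constraint does not change the limiting Sherrington--Kirkpatrick ground state energy \cite{DMS}. So this expression tends to $-d/2+\Par_*\sqrt d$, and Theorems \ref{thm:er} and \ref{thm:reg} give the claim. The same fact gives $\mathsf Q_2=\Par_2/2=\Par_*/\sqrt2$. \qed

\section{Proof of Theorems \ref{thm:er} and \ref{thm:gen}}\label{sec:er}

Both theorems follow from a comparison at positive temperature.

\begin{lemma}\label{lem:free}
In the setting of Theorem \ref{thm:gen}, if $B\le c$, then
\[
|\E L(w+X)-\E L(w+Z)|\le CB\log|T| .
\]
If each $Y_i$ has the same law as $-Y_i$, the bound improves to $CB^2\log|T|$.
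\end{lemma}

\textit{Proof of Theorem \ref{thm:gen}:}
Apply Lemma \ref{lem:free} after multiplying $w$, $X$ and $Z$ by $c/B$, and use \eqref{eq:basic}. \qed

\medskip
\textit{Proof of Theorem \ref{thm:er}:}
Take $T=A_n$, so that $\log|T|\le n\log q$. For each $p$-set $e$ let $Y_e=p!\,(A_e-\E A_e)(f(\sigma_e))_{\sigma\in T}$, and let $w_\sigma=p!\sum_e\E A_e\,f(\sigma_e)$. Then $nV_n=\max(w+X)$, and Theorem \ref{thm:gen} applies with $B=2p!\,B_U\|f\|_\infty$.

The resulting Gaussian weights have variance $\Var A_e$, while those in $\G_n$ have variance $\E A_e^2$. To pass from the former to the latter, add independent Gaussian weights of variance $(\E A_e)^2$. This adds a process with variances at most $Cd^2n^{2-p}$. By \eqref{eq:basic}, the expected maximum changes by at most $Cd\,n^{(3-p)/2}$, which proves the first assertion. The second follows because the Efron--Stein inequality gives $\Var V_n\le Cd/n$. \qed

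\medskip
We now prepare the proof of Lemma \ref{lem:free}. Let $Z$ be any centered Gaussian vector in $\R^T$. For $s\in[0,1]$ define
\[
\Phi_s(x)=\E L(x+\sqrt{1-s}\,Z),\qquad P=\nabla\Phi_s,\qquad I_x(y)=\sum_t\frac{(\partial_yP_t(x))^2}{P_t(x)} .
\]
Thus $P(x)$ is a probability vector with positive entries, and $I_x(y)$ is its Fisher information in the direction $y$. We omit $s$ from the notation when it is fixed, and write $\|\cdot\|_1$ for the $\ell^1$ norm.

\begin{lemma}\label{lem:gauss}
For all $x,y,z\in\R^T$:
\begin{itemize}
\item[(a)] $\|\partial_y^2P(x)\|_1\le2I_x(y)$.
\item[(b)] $I_{x+z}(y)\le e^{4\|z\|}I_x(y)$.
\item[(c)] If $\|z\|\le1$, then $\|\partial_y^2P(x+z)-\partial_y^2P(x)\|_1\le C\|z\|I_x(y)$.
\end{itemize}
\end{lemma}

Next we modify the free energy. For $0<|\theta|\le1/4$ consider the equation
\begin{equation}\label{eq:fix}
u=x+\theta\log P(u),
\end{equation}
where the logarithm is taken coordinatewise.

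\begin{lemma}\label{lem:pot}
Equation \eqref{eq:fix} has a unique solution $u=u_s(x)$. Put $W_s(x)=\Phi_s(u)$ and $Q_x(y)=I_u(y)$. Then $W$ is smooth in $x$ and $C^1$ in $s$, and the following hold.
\begin{itemize}
\item[(a)] $0\le\theta^{-1}(\Phi_s(x)-W_s(x))\le\log|T|$. Moreover,
\[
\nabla W_s(x)=P(u),\qquad \partial_sW_s(x)=-\tfrac12\E\nabla^2\Phi_s(u)[Z,Z].
\]
\item[(b)] $\theta^{-1}\big(\nabla^2W(x)-\nabla^2\Phi(u)\big)[y,y]\ge\frac45Q_x(y)$.
\item[(c)] $Q_x$ is a nonnegative quadratic form with $Q_x(y)\le4\|y\|^2$. If $\|z\|\le1/8$, then $Q_{x+z}\le3Q_x$ and
\[
\big|\big(\nabla^2W(x+z)-\nabla^2W(x)\big)[y,y']\big|\le C\|z\|\big(Q_x(y)+Q_x(y')\big).
\]
\item[(d)] If $\|z\|\le1/8$, then
\[
\big|\big(\nabla^2W(x+z)+\nabla^2W(x-z)-2\nabla^2W(x)\big)[y,y]\big|\le C\|z\|\big(\|z\|+|\theta|\big)Q_x(y).
\]
\end{itemize}
\end{lemma}

These two lemmas are proved at the end of the section. The gain in Lemma \ref{lem:pot}(b) is used through the following criterion.

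\begin{lemma}\label{lem:interp}
Let $X$ be a bounded random vector independent of $Z$, and put $\xi=w+\sqrt s\,X$. Let $0<\theta_0\le1/4$ and $\varepsilon\ge0$. Suppose that, for $\theta=\pm\theta_0$ and all $s\in(0,1)$,
\begin{equation}\label{eq:crit}
\Big|s^{-1/2}\,\E\langle X,\nabla W_s(\xi)\rangle-\E\nabla^2W_s(\xi)[Z,Z]\Big|\le\tfrac45\theta_0\,\E Q_\xi(Z)+\varepsilon s^{-1/2}.
\end{equation}
Then $|\E L(w+X)-\E L(w+Z)|\le\theta_0\log|T|+\varepsilon$.
\end{lemma}

\begin{proof}
The function $\phi(s)=\E W_s(\xi)$ is continuous on $[0,1]$. By Lemma \ref{lem:pot}(a), on $(0,1)$ it satisfies
\[
2\phi'(s)=s^{-1/2}\,\E\langle X,\nabla W_s(\xi)\rangle-\E\nabla^2\Phi_s(u_s(\xi))[Z,Z].
\]
Take $\theta=\theta_0$. Lemma \ref{lem:pot}(b) and \eqref{eq:crit} give $2\phi'(s)\ge-\varepsilon s^{-1/2}$. Since $\Phi_1=L$, Lemma \ref{lem:pot}(a) yields
\[
\E L(w+X)\ge\phi(1)\ge\phi(0)-\varepsilon\ge\E L(w+Z)-\theta_0\log|T|-\varepsilon .
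\]
Taking $\theta=-\theta_0$ gives the matching upper bound in the same way.
\end{proof}

\textit{Proof of Lemma \ref{lem:free}:}
Assume $B\le1/8$. Let $\xi_i=\xi-\sqrt s\,Y_i$, and let $Y_i'$ be an independent copy of $Y_i$. Since $Y_i$ is centered and independent of $\xi_i$,
\begin{align*}
s^{-1/2}\,\E\langle X,\nabla W(\xi)\rangle&=\sum_i\int_0^1\E\nabla^2W(\xi_i+r\sqrt s\,Y_i)[Y_i,Y_i]\,dr,\\
\E\nabla^2W(\xi)[Z,Z]&=\sum_i\E\nabla^2W(\xi_i+\sqrt s\,Y_i)[Y_i',Y_i'].
\end{align*}
The two sums become equal when every Hessian is evaluated at $\xi_i$. We have $\E Q_{\xi_i}(Y_i)=\E Q_{\xi_i}(Y_i')$, so by Lemma \ref{lem:pot}(c) this replacement costs at most
\[
CB\sum_i\E Q_{\xi_i}(Y_i')\le3CB\sum_i\E Q_\xi(Y_i')=3CB\,\E Q_\xi(Z).
\]
Thus \eqref{eq:crit} holds with $\varepsilon=0$ and $\theta_0$ a constant multiple of $B$. This choice satisfies $\theta_0\le 1/4$ when $B\le c$.

If the $Y_i$ are symmetric, average each term over $Y_i$ and $-Y_i$ before the replacement, and use Lemma \ref{lem:pot}(d). The cost is now at most $CB(B+\theta_0)\E Q_\xi(Z)$. For $B\le c$ we may therefore take $\theta_0$ to be a constant multiple of $B^2$. \qed

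\subsection{Proof of Lemma \ref{lem:gauss}}
Write $\sqrt{1-s}\,Z=Sg$, with $S$ a matrix and $g$ a standard Gaussian vector in $\R^T$. Let $\rho=\nabla L$, so that $P_t(x)=\E\rho_t(x+Sg)$. Define
\[
\ell_t=\partial_y\log P_t(x),\qquad\delta_t(x;y)=-\partial_y^2\log P_t(x).
\]
Then $\partial_y^2P_t=P_t\ell_t^2-P_t\delta_t$. Since $\sum_tP_t\equiv1$,
\begin{equation}\label{eq:fisher}
\sum_tP_t\delta_t=\sum_tP_t\ell_t^2=I_x(y).
\end{equation}
We claim that
\begin{equation}\label{eq:var}
P_t(x)\,\delta_t(x;y)=\inf_{h\in C_c^\infty}\E\Big[\rho_t(x+Sg)\Big\{\Var_{\rho(x+Sg)}(y-S\nabla h)+|\nabla h|^2+\|\nabla^2h\|_{\rm HS}^2\Big\}\Big].
\end{equation}
Here $h$ is evaluated at $g$, and $\Var_{\rho(x)}(v)=\nabla^2L(x)[v,v]$ is the variance of $t\mapsto v_t$ under $\rho(x)$.

To prove the claim, let $\nu$ be the probability measure with density proportional to $e^{-V}$, where $V(g)=|g|^2/2-\log\rho_t(x+Sg)$. Put $\Lambda=\nabla^2L(x+Sg)$ and $\psi(g)=\langle y,\rho(x+Sg)\rangle$. Direct differentiation gives
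\[
\nabla^2V=\mathrm{Id}+S^{\mathsf T}\Lambda S,\qquad\nabla\psi=S^{\mathsf T}\Lambda y,\qquad\delta_t=\E_\nu\Lambda[y,y]-\Var_\nu\psi .
\]
Let $\mathcal Lh=\langle\nabla V,\nabla h\rangle-\Delta h$. For $h\in C_c^\infty$, integration by parts gives $\E_\nu\mathcal Lh=0$ and
\[
\E_\nu[\psi\,\mathcal Lh]=\E_\nu\Lambda[y,S\nabla h],\qquad
\E_\nu(\mathcal Lh)^2=\E_\nu\big[\nabla^2V[\nabla h,\nabla h]+\|\nabla^2h\|_{\rm HS}^2\big].
\]
Expanding the square, we find
\[
\delta_t+\E_\nu(\psi-\E_\nu\psi-\mathcal Lh)^2=\E_\nu\big[\Lambda[y-S\nabla h,y-S\nabla h]+|\nabla h|^2+\|\nabla^2h\|_{\rm HS}^2\big].
\]
So \eqref{eq:var} follows once the functions $\mathcal Lh$ are dense among the centered functions in $L^2(\nu)$. We recall the standard argument \cite{CFM}. If $F\in L^2(\nu)$ is orthogonal to all of them, then $F$ is smooth and $\mathcal LF=0$, by elliptic regularity. It follows that $\E_\nu|\nabla(\chi F)|^2=\E_\nu[F^2|\nabla\chi|^2]$ for every $\chi\in C_c^\infty$. Take $\chi=\chi_0(\cdot/r)$, with $\chi_0=1$ near the origin, and let $r\to\infty$. This shows that $F$ is constant, and proves the claim.

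By \eqref{eq:var} we have $\delta_t\ge0$, so \eqref{eq:fisher} proves (a).

For (b), note that $\rho_t(x+z)\le e^{2\|z\|}\rho_t(x)$ for every $t$. Since $\Var_\rho(v)=\min_a\sum_t\rho_t(v_t-a)^2$, we also have $\Var_{\rho(x+z)}\le e^{2\|z\|}\Var_{\rho(x)}$. Comparing the integrands in \eqref{eq:var} for each fixed $h$ gives
\begin{equation}\label{eq:stable}
P_t(x+z)\,\delta_t(x+z;y)\le e^{4\|z\|}P_t(x)\,\delta_t(x;y).
\end{equation}
Summing over $t$ proves (b).

For (c), apply \eqref{eq:stable} in both directions. It shows that the vector $(P_t\delta_t)_t$ changes by at most $C\|z\|I_x(y)$ in $\ell^1$ between $x$ and $x+z$. For the other part of $\partial_y^2P_t$, we have
\[
\partial_z(P_t\ell_t^2)=P_t\ell_t^2\,\partial_z\log P_t+2P_t\ell_t\,\partial_y\partial_z\log P_t,\qquad |\partial_z\log P_t|\le2\|z\| .
\]
The form $\delta_t(x;\cdot)$ is nonnegative, and taking $h=0$ in \eqref{eq:var} gives $\delta_t(x;z)\le\|z\|^2$. Hence $|\partial_y\partial_z\log P_t|\le\|z\|\sqrt{\delta_t(x;y)}$. By Cauchy--Schwarz and \eqref{eq:fisher}, $\sum_t|\partial_z(P_t\ell_t^2)|\le4\|z\|I_x(y)$. Integrating from $x$ to $x+z$ and using (b) completes the proof. \qed

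\subsection{Proof of Lemma \ref{lem:pot}}
At a point $u$, the Jacobian of $\log P$ is $D=\mathrm{Id}-K$, where
\[
K_{tt'}=\E[\rho_t(u+Sg)\rho_{t'}(u+Sg)]/P_t(u).
\]
The matrix $K$ is stochastic, and it is self-adjoint and nonnegative on $L^2(P(u))$. Thus $D$ has norm at most $2$ on $\ell^\infty$ and on $L^1(P(u))$, and its spectrum lies in $[0,1]$. The right side of \eqref{eq:fix} is therefore a $\frac12$-contraction in $u$. This gives existence, uniqueness, and
\begin{equation}\label{eq:lip}
\|u(x+z)-u(x)\|\le2\|z\|.
\end{equation}
Gaussian integration by parts gives $\partial_s\Phi_s(u)=-\frac12\E\nabla^2\Phi_s(u)[Z,Z]$. The implicit function theorem then gives the stated regularity, as well as smoothness in $\theta\in[-\frac14,\frac14]$.

Put $\pi(x)=P(u(x))$. For any variation of $(x,s,\theta)$ we have $\sum_t\pi_t\,d\log\pi_t=0$. So \eqref{eq:fix} implies
\[
dW=\langle\pi,du\rangle+(\partial_s\Phi_s)(u)\,ds=\langle\pi,dx\rangle+\Big(\sum_t\pi_t\log\pi_t\Big)d\theta+(\partial_s\Phi_s)(u)\,ds .
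\]
Since $W=\Phi$ at $\theta=0$, and $-\log|T|\le\sum_t\pi_t\log\pi_t\le0$, this proves (a).

Let $R=(\mathrm{Id}-\theta D)^{-1}$. It commutes with $D$, its spectrum lies in $[\frac45,\frac43]$, and $R-\mathrm{Id}=\theta DR$. Differentiating \eqref{eq:fix} gives $\partial_yu=Ry$ and $\partial_y\log\pi=DRy$. With inner products in $L^2(\pi)$,
\[
\nabla^2W(x)[y,y]=\langle y,DRy\rangle_\pi,\qquad\nabla^2\Phi(u)[y,y]=\langle y,Dy\rangle_\pi,\qquad Q_x(y)=\langle Dy,Dy\rangle_\pi .
\]
The first two expressions differ by $\theta\langle Dy,RDy\rangle_\pi$, which proves (b). The third shows that $Q_x$ is a nonnegative quadratic form with $Q_x(y)\le4\|y\|^2$. Lemma \ref{lem:gauss}(b) and \eqref{eq:lip} give $Q_{x+z}\le e^{8\|z\|}Q_x$.

For third derivatives, define the following functions of $t$:
\[
a=\frac{\partial_y^2\pi}{\pi},\qquad a_0=\frac{\nabla^2P(u)[Ry,Ry]}{\pi},\qquad b=(DRy)^2 .
\]
Equation \eqref{eq:fix} gives $\partial_y^2u=\theta(a-b)$. Differentiating $\pi=P(u)$ twice then yields
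\begin{equation}\label{eq:second}
a=a_0+\theta D(a-b).
\end{equation}
Write $|\cdot|_1$ for the norm of $L^1(\pi)$. We have $|b|_1=I_u(Ry)\le\frac{16}9Q_x(y)$, and Lemma \ref{lem:gauss}(a) gives $|a_0|_1\le2|b|_1$. By \eqref{eq:second}, $|a|_1\le2|b|_1+\frac12(|a|_1+|b|_1)$, and so $|a|_1\le9Q_x(y)$. Consequently
\[
|\nabla^3W(x)[y,y,z]|=|\langle z,\partial_y^2\pi\rangle|\le9\|z\|Q_x(y).
\]
Polarizing in $y$ and integrating from $x$ to $x+z$ proves (c).

For (d), equation \eqref{eq:second} also gives $|a-a_0|_1\le C|\theta|Q_x(y)$. Next,
\[
\nabla^2P(u)[Ry,Ry]-\nabla^2P(u)[y,y]=\theta\,\nabla^2P(u)[DRy,Ry+y].
\]
By polarization of Lemma \ref{lem:gauss}(a), this vector has $\ell^1$ norm at most
\[
|\theta|\big(I_u(DRy)+I_u(Ry+y)\big)\le C|\theta|Q_x(y).
\]
Therefore $\|\partial_y^2\pi(x)-(\partial_y^2P)(u(x))\|_1\le C|\theta|Q_x(y)$. Combine this with Lemma \ref{lem:gauss}(c), \eqref{eq:lip} and the bound $Q_{x\pm rz}\le3Q_x$. For $0\le r\le1$ we obtain
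\[
\|\partial_y^2\pi(x+rz)-\partial_y^2\pi(x-rz)\|_1\le C(\|z\|+|\theta|)Q_x(y).
\]
The second difference in (d) equals $\int_0^1\langle z,\partial_y^2\pi(x+rz)-\partial_y^2\pi(x-rz)\rangle\,dr$, so (d) follows. \qed

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

We verify \eqref{eq:crit} directly by a switching argument. In this section, constants depend only on $p$ unless stated otherwise.

Give each vertex $d$ clones, and let $N=nd/p$. The configuration model is a uniform bijection $\upsilon$ from the slots $[N]\times[p]$ to the clones. Its hyperedges are the tuples $\be_a=(\upsilon(a,1),\dots,\upsilon(a,p))$. Take $T=A_n$, and let each clone carry the spin of its vertex. For any $p$-tuple of clones $\bc$, define $y(\bc)\in\R^T$ by
\[
y(\bc)_\sigma=\bar f_{m(\sigma)}(\sigma_\bc).
\]
Then $\|y(\bc)\|\le B:=2p\|f\|_\infty$. Both values in the theorem are homogeneous in $f$. We may therefore scale $f$ so that $B$ equals a small constant depending on $p$, with $(2p+2)B\le1/8$.

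Every vertex occupies exactly $d$ slots, so
\[
\sum_af(\sigma_{\be_a})=w_\sigma+X_\sigma,\qquad\text{where }w_\sigma=N\Psi(m(\sigma)),\quad X=X(\upsilon)=\sum_ay(\be_a).
\]
From now on, $\bc=(c_1,\dots,c_p)$ consists of independent uniform clones, independent of $\upsilon$. The definition of $\bar f_m$ gives
\begin{equation}\label{eq:degenerate}
\E[y(\bc)\mid c_k]=0,\qquad 1\le k\le p .
\end{equation}
Let $Z$ be an independent centered Gaussian vector with covariance $N\,\E[y(\bc)y(\bc)^{\mathsf T}]$. Then
\[
V_n^\reg=\frac pn\max(w+X),\qquad\G_n^\reg=\frac pn\E\max(w+Z).
\]

Let $\bb_k$ be the hyperedge containing $c_k$, and let $\bb_k'$ be obtained from it by replacing $c_k$ with $\upsilon(1,k)$. Define
\[
\Delta=y(\bc)-y(\be_1)+\sum_{k=1}^p\big(y(\bb_k')-y(\bb_k)\big).
\]
Note that $\|\Delta\|\le(2p+2)B$. Fix $s\in(0,1)$ and $\theta=\pm1/4$, and put $\xi=w+\sqrt s\,X$.

\begin{lemma}\label{lem:switch}
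The laws of $(X,y(\be_1))$ and $(X+\Delta,y(\bc))$ are within $2p^2/N$ in total variation. Moreover,
\[
\E Q_\xi(\Delta)\le C\,\E Q_\xi(y(\bc))+C/N .
\]
\end{lemma}

\begin{proof}
If $c_1,\dots,c_p$ are distinct, move $c_k$ into slot $(1,k)$ by a transposition, successively for $k=1,\dots,p$, and call the result $\upsilon^\bc$. Given $\bc$, it is uniform among bijections with first hyperedge $\bc$. So, conditionally on distinctness, $(\upsilon^\bc,\bc)$ has the law of $(\upsilon,\be_1)$. With probability at least $1-p^2/N$, the $c_k$ lie in $p$ different hyperedges, none of which is the first. On this event they are distinct and $X(\upsilon^\bc)=X+\Delta$. This proves the first assertion.

By Cauchy--Schwarz, it suffices to prove the second assertion for each of the $2p+2$ terms of $\Delta$. There is nothing to prove for $y(\bc)$. The first assertion and Lemma \ref{lem:pot}(c) give
\[
\E Q_\xi(y(\be_1))\le\E Q_{\xi+\sqrt s\Delta}(y(\bc))+C/N\le3\,\E Q_\xi(y(\bc))+C/N .
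\]
The slot $\tau$ holding $c_k$ is uniform and independent of $\upsilon$. Since the hyperedges are exchangeable, $\E Q_\xi(y(\bb_k))=\E Q_\xi(y(\be_1))$.

Finally, let $\upsilon'$ be obtained from $\upsilon$ by exchanging the contents of the slots $\tau$ and $(1,k)$. Then $\upsilon'$ is uniform and independent of $\tau$, and $\|X(\upsilon')-X(\upsilon)\|\le4B$. Outside an event of probability $1/N$, the hyperedge of $\upsilon'$ containing the slot $\tau$ is $\bb_k'$. Lemma \ref{lem:pot}(c) and exchangeability give $\E Q_\xi(y(\bb_k'))\le3\,\E Q_\xi(y(\be_1))+C/N$.
\end{proof}

\textit{Proof of Theorem \ref{thm:reg}:}
Recall that $\nabla W$ is a probability vector. By exchangeability and Lemma \ref{lem:switch},
\[
\E\langle X,\nabla W(\xi)\rangle=N\,\E\langle y(\be_1),\nabla W(\xi)\rangle=N\,\E\langle y(\bc),\nabla W(\xi+\sqrt s\,\Delta)\rangle+O(1).
\]
Expand the last gradient about $\xi$. The zeroth-order term has mean zero by \eqref{eq:degenerate}. Given $\upsilon$, each term of $\Delta$ other than $y(\bc)$ depends on at most one coordinate of $\bc$. So \eqref{eq:degenerate} also gives
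\[
N\,\E\nabla^2W(\xi)[y(\bc),\Delta]=N\,\E\nabla^2W(\xi)[y(\bc),y(\bc)]=\E\nabla^2W(\xi)[Z,Z].
\]
By Lemma \ref{lem:pot}(c) and Lemma \ref{lem:switch}, the remainder divided by $\sqrt s$ is at most
\[
CBN\,\E\big[Q_\xi(y(\bc))+Q_\xi(\Delta)\big]\le CB\,\E Q_\xi(Z)+C
\]
in absolute value. Choose $B$ so small that $CB\le1/5$ in the last expression. Then \eqref{eq:crit} holds with $\theta_0=1/4$ and $\varepsilon=C$. Lemma \ref{lem:interp} and \eqref{eq:basic} give
\[
|\E\max(w+X)-\E\max(w+Z)|\le\tfrac54\,n\log q+C .
\]
Multiplying by $p/n$ and undoing the scaling proves the first assertion.

A transposition changes $nV_n^\reg$ by at most $4p\|f\|_\infty$. The martingale inequality for random pairings \cite{Wor} therefore gives $V_n^\reg-\E V_n^\reg\to0$ in probability for fixed $d$. The configuration model is simple with probability bounded away from zero \cite{CFMR}, and it is uniform when conditioned to be simple. The second assertion follows. \qed

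\section{Proof of Propositions \ref{prop:sharp} and \ref{prop:equiv}}\label{sec:props}

\textit{Proof of Proposition \ref{prop:sharp}:}
Let $\X=\{0,1,*\}$. Set $f(1,*)=f(*,1)=1$, and $f=0$ otherwise. Let $U=\{1,\dots,\lfloor n/3\rfloor\}$ and $r=\int_1^\infty\varphi$. Let $A_n$ consist of the configurations which equal $*$ exactly on $U$ and have $k=\lfloor r(n-|U|)\rfloor$ spins equal to $1$.

For $i\notin U$, let $D_i$ count the neighbours of $i$ in $U$. In either ensemble, $n$ times the optimal value is twice the sum of the $k$ largest $D_i$. This sum equals $\min_a\{ka+\sum_i(D_i-a)_+\}$. By a second moment computation, the empirical law of the $D_i$ converges in probability, together with its mean. The limit $D$ is Poisson$(d/3)$ for \ER graphs and Binomial$(d,1/3)$ for regular graphs. Hence the optimal value converges in probability to $\frac43\mathcal T(D)$, where
\[
\mathcal T(D)=\min_a\{ra+\E(D-a)_+\}.
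\]

The Gaussian problems have the same form. In $\G_n$, the $D_i$ are replaced by independent $\mathcal N(d|U|/n,d|U|/n)$ variables. For $\G_n^\reg$, put $x_i=\bone(\sigma_i=1)$ and $v_i=\bone(i\in U)$, with averages $\bar x$ and $\bar v$. Then
\[
\bar f_{m(\sigma)}(\sigma_i,\sigma_j)=(x_i-\bar x)(v_j-\bar v)+(v_i-\bar v)(x_j-\bar x).
\]
Up to a centered term that does not depend on $\sigma\in A_n$, the objective in $\G_n^\reg$ is
\[
\frac2n\sum_ix_i(d\bar v+\zeta_i),\qquad\zeta_i=\sqrt{\frac d{2n}}\sum_j(g_{ij}+g_{ji})(v_j-\bar v).
\]
The $\zeta_i$ have variances tending to $2d/9$, and covariances $O(d/n)$. So in both cases the Gaussian value converges to $\frac43\mathcal T(D')$, where $D'$ is normal with the mean and variance of $D$.

It remains to let $d\to\infty$. The variable $D$ is a sum of $d$ i.i.d.\ integer variables, either Poisson$(1/3)$ or Bernoulli$(1/3)$. Let $\lambda$ be the ratio of their third and second cumulants, so that $\lambda=1$ or $\lambda=1/3$. Put $\varsigma^2=\Var D$. The local Edgeworth expansion \cite[Chapter VII]{Pet} states that, uniformly over integers $j$, with $x=(j-\E D)/\varsigma$,
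\[
\varsigma\,\Pb[D=j]=\varphi(x)\Big(1+\frac{\lambda}{6\varsigma}(x^3-3x)\Big)+\frac{o(1/\varsigma)}{1+|x|^3}.
\]
Multiply by $(x-z)_+$ and sum over $j$. The Riemann sums of mesh $1/\varsigma$ that arise differ from their integrals by $O(\varsigma^{-2})$, because the integrands are continuous and have derivatives of bounded variation. Since $\int(x-z)_+(x^3-3x)\varphi(x)\,dx=z\varphi(z)$, we obtain, locally uniformly in $z$,
\[
\E(D-\E D-\varsigma z)_+=\varsigma\int(x-z)_+\varphi(x)\,dx+\frac\lambda6\,z\varphi(z)+o(1).
\]
The function $rz+\int(x-z)_+\varphi(x)\,dx$ has its unique minimum at $z=1$. By convexity, the minimizing $z$ for $D$ tends to $1$. Therefore $\mathcal T(D)-\mathcal T(D')\to\lambda\varphi(1)/6$, which gives the stated limits. \qed

\medskip
\textit{Proof of Proposition \ref{prop:equiv}:}
Constants here may depend on $f$, $m^*$ and $c$. For $\psi:\X^p\to\R$ define
\[
H_\psi(\sigma)=\sqrt p\,n^{-(p+1)/2}\sum\nolimits^{\ne}g_\bi\,\psi(\sigma_\bi),\qquad
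\Gamma=\max_{\sigma}\max_{\|\psi\|_\infty\le1}|H_\psi(\sigma)|.
\]
The inner maximum is attained at a $\pm1$-valued function, so \eqref{eq:basic} gives $\E\Gamma^2\le C$. Tuples with repeated indices contribute $o(1)$ as $n\to\infty$, again by \eqref{eq:basic}. Hence, up to $o(1)$, the values $\G_n$ and $\G_n^\reg$ equal
\[
\E\max_\sigma\big[d\,\Psi(m)+\sqrt d\,H_\psi(\sigma)\big],\qquad m=m(\sigma),
\]
with $\psi=f$ and $\psi=\bar f_m$ respectively.

Since $m^*$ is an interior maximizer and $\partial\Psi/\partial m_a=pf_m(a)$, we have $f_{m^*}\equiv\Psi(m^*)$. Thus $\|\bar f_m+\Psi(m^*)-f\|_\infty\le C|m-m^*|$. Adding a fixed constant to $\psi$ does not change the expected maximum. So in both cases we may use a function $\psi$ with
\begin{equation}\label{eq:close}
|H_\psi(\sigma)-H_f(\sigma)|\le C\Gamma|m-m^*|.
\end{equation}
Restricting the maximum to $\Sigma_n$ shows that both Gaussian values are at least $d\,\Psi(m^*)+\sqrt d\,\gamma_n-o(1)$.

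For the upper bound, fix $\sigma$ and put $\epsilon=\min\{1,|m-m^*|/\min_am^*_a\}$. Then $m^*=(1-\epsilon)m+\epsilon\nu$ for some probability vector $\nu$. Form $\sigma'$ by resampling each spin from $\nu$, independently with probability $\epsilon$. Averaging over this resampling turns $H_f(\sigma')$ into $H_{\tilde f}(\sigma)$, for a function $\tilde f$ with $\|\tilde f-f\|_\infty\le2p\epsilon\|f\|_\infty$. By Chebyshev's inequality, $\sigma'\in\Sigma_n$ with probability $1-o(1)$, uniformly in $\sigma$. Together with \eqref{eq:close}, this gives
\[
H_\psi(\sigma)\le\max_{\Sigma_n}H_f+C\Gamma\big(|m-m^*|+o(1)\big).
\]
Finally,
\[
-cd\,|m-m^*|^2+C\sqrt d\,\Gamma|m-m^*|\le\frac{C^2\Gamma^2}{4c}.
\]
Both Gaussian values are therefore at most $d\,\Psi(m^*)+\sqrt d\,\gamma_n+C+o(1)$. Theorems \ref{thm:er} and \ref{thm:reg} complete the proof. \qed

\end{document}
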